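\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}{\operatorname{hyp}}
\newcommand{\dyn}{\operatorname{dyn}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\id}{\operatorname{id}}

\title[Hyperbolic dimension and invariant measures]{Hyperbolic dimension and invariant measures\\ of transcendental functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $t>1$ we construct an entire function that has hyperbolic dimension at most $t$ and preserves an ergodic probability measure equivalent to area. Hence the equality of hyperbolic and dynamical dimension, valid for all rational maps, fails for entire functions. We also show that every ergodic automorphism of a non-atomic standard probability space is realised by such a function of small hyperbolic dimension, with an absolutely continuous measure on the Julia set. The equality survives for all meromorphic functions with finitely many singular values.
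\end{abstract}
\maketitle

\section{Introduction}

For a rational function $f$, the various ways of measuring the expanding part of the Julia set lead to one and the same number \cite{DU,Pr}. Three of them are the following (see Definition \ref{defn:dims}):
\begin{enumerate}
\item the Hausdorff dimension of the \emph{radial Julia set} $J_r(f)$;
\item the \emph{hyperbolic dimension} $\dim_{\hyp}(f)$;
\item the \emph{dynamical dimension} $\dim_{\dyn}(f)$, which records how large an ergodic invariant probability measure of positive entropy can be.
\end{enumerate}
Rempe \cite{Re} asked how much of this theory remains true for a transcendental function about which nothing is assumed, and proved that the first two numbers always agree. The third is the one that speaks about typical orbits. Its equality with the others says that an invariant measure of positive entropy is never larger than the horseshoes of the system. We show that this principle breaks down, even for area.

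\begin{thm}[A smooth invariant measure without large hyperbolic sets]\label{thm:main}
For every $t>1$ there is a transcendental entire function $f$ such that
\[ \dim_{\hyp}(f)=\dim_H(J_r(f))\le t, \]
and such that $f$ preserves an ergodic probability measure equivalent to Lebesgue measure on $\C$. This measure has positive entropy. In particular $J(f)=\C$ and $\dim_{\dyn}(f)=2$.
\end{thm}

\begin{remark}
For $t<2$, almost every orbit of $f$ is thus dense and equidistributed, while almost no point is radial. Lebesgue measure is a conservative and ergodic conformal measure, whose exponent exceeds the hyperbolic dimension.
\end{remark}

Absolutely continuous invariant probability measures are known to exist for some transcendental functions with poles \cite{KS,Do}. For entire functions the results I know of are negative. Exponential maps with bounded singular orbit have no such measure \cite{DS}, and $e^z$ is not even ergodic \cite{Ly2}. I am not aware of an earlier transcendental entire function with such a measure, whatever its hyperbolic dimension.

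If the measure is not required to be equivalent to area, then there is no restriction at all on the ergodic automorphisms that can occur.

\begin{thm}[Realisation of ergodic systems]\label{thm:real}
Let $t>1$, and let $T$ be an ergodic invertible measure-preserving transformation of a non-atomic standard probability space. Then there are a transcendental entire function $f$ with $\dim_{\hyp}(f)\le t$ and an $f$-invariant probability measure $\nu$ on $J(f)$, absolutely continuous with respect to area, such that $(f,\nu)$ is isomorphic to $T$.
\end{thm}

So the gap between the two dimensions can be caused by a measure of finite, and arbitrarily small, entropy. Also, an entire function can act on a positive-area subset of its Julia set as an irrational rotation, or as a two-sided Bernoulli shift. Theorem \ref{thm:real} is a holomorphic counterpart of the smooth models on open surfaces of Arnoux, Ornstein and Weiss \cite{AOW}.

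The gap requires infinitely many singular values. The following result makes no assumption on the singular orbits, and none on the integrability of $\log|f'|$.

\begin{thm}[Equality of hyperbolic and dynamical dimensions]\label{thm:finite}
If $f$ is a transcendental meromorphic function with finitely many singular values, then $\dim_{\dyn}(f)=\dim_{\hyp}(f)$.
\end{thm}

The idea behind the first two theorems is as follows. The plane is exhausted by discs, and almost every orbit eventually leaves each of them. Just outside each disc we place small squares. Some of these send an orbit back inside, but only to a tiny set from which it is bound to leave the next disc. Such returns are enough to make a finite measure invariant, yet they never close up to form a horseshoe. All bounded orbits are instead produced by the interpolation between the squares, and we arrange that this takes place along curves.

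Several ingredients are borrowed. Building entire functions by repeated use of Runge's theorem goes back to Eremenko and Lyubich \cite{EL}; see \cite{EMR} for recent work on wandering dynamics. High powers of a lemniscate polynomial were used by Lindsey \cite{Li} to prescribe the shapes of Julia sets. The fact that many preimages strung along a curve contribute only dimension one underlies Bishop's example \cite{Bi}. The measures are built by cutting and stacking, as in \cite{AOW}. A one-way drift of mass also separates hyperbolic from Hausdorff dimension in the work of Avila and Lyubich \cite{AL}, where area on the Julia set is dissipative. What is new here is a way to combine an invariant probability measure with control of \emph{all} bounded orbits.

Some questions remain. I do not know whether the examples can have finite order or a bounded singular set, nor whether the number $1$ in Theorem \ref{thm:main} can be lowered.

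\subsection*{Structure of the article}
Section \ref{sec:defns} contains the definitions, including the condition by which we keep the hyperbolic dimension small. In Section \ref{sec:approx} we prove an approximation theorem that preserves this condition. Theorems \ref{thm:main} and \ref{thm:real} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:finite} in an appendix.

\subsection*{Notation}
We fix $t\in(1,2)$. The letter $B$ always denotes a closed disc centred at $0$, and $2B$ is the disc of twice the radius. Squares are closed, with sides parallel to the axes. If $E$ has finite positive area, then $\lambda_E$ is normalised area on $E$. The total variation norm of a measure is written $\|\cdot\|$. A map is holomorphic \emph{near} a compact set if it is holomorphic on some neighbourhood of that set.

\section{Definitions}\label{sec:defns}

\subsection*{Three dimensions}

\begin{defn}[Radial, hyperbolic and dynamical dimension]\label{defn:dims}
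Let $f$ be a nonconstant, nonlinear meromorphic function.

A point $z\in J(f)$ whose orbit is defined for all time belongs to $J_r(f)$ if there is $\delta>0$ such that, for infinitely many $n$, the spherical disc of radius $\delta$ around $f^n(z)$ pulls back univalently to $z$ under $f^n$.

A compact forward invariant set is \emph{hyperbolic} if some iterate of $f$ is uniformly expanding on it. The supremum of the Hausdorff dimensions of such sets is $\dim_{\hyp}(f)$.

The dimension $\dim(\mu)$ of a probability measure is the least Hausdorff dimension of a Borel set of full measure. The supremum of $\dim(\mu)$ over all ergodic invariant probability measures on $J(f)$ of positive entropy is $\dim_{\dyn}(f)$.
\end{defn}

\begin{thm}[Rempe \cite{Re}]\label{thm:rempe}
For every such function, $\dim_{\hyp}(f)=\dim_H(J_r(f))$.
\end{thm}

\begin{lem}[Absolutely continuous measures]\label{lem:ac}
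Suppose that a nonconstant entire function $f$ preserves an ergodic, absolutely continuous probability measure $\nu$ with unbounded support. Then $f$ is transcendental and $\nu(J(f))=1$.
\end{lem}

\begin{proof}
Almost every point is recurrent, and its orbit is dense in the support of $\nu$. The recurrent points of a polynomial of degree at least two form a bounded set. A recurrent orbit of an affine map lies on a circle or is a point. Hence $f$ is transcendental. By the classification of periodic Fatou components, a recurrent orbit in the Fatou set is an attracting cycle or lies in a cycle of Siegel discs. In both cases its closure has zero area.
\end{proof}

\subsection*{Thin pairs}
If $F$ is holomorphic near a compact set $E$, we put
\[ \Theta(F,E):=\sup_{w\in\C}\ \sum_{z\in E,\ F(z)=w}|F'(z)|^{-t}. \]
This is finite exactly when $F'$ has no zeros on $E$. It is monotone and subadditive in $E$, and the chain rule gives
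\begin{equation}\label{eq:sub}
\Theta(G\circ F,E)\le\Theta(F,E)\,\Theta(G,F(E)).
\end{equation}
It is also upper semicontinuous. That is, if $F_j\to F$ uniformly near $E$, and if the compact sets $E_j$ are eventually contained in each neighbourhood of $E$, then
\begin{equation}\label{eq:usc}
\limsup\Theta(F_j,E_j)\le\Theta(F,E).
\end{equation}
To see this, we may assume that $F'\ne0$ on $E$. If $w_j\to w$, then for large $j$ the solutions of $F_j=w_j$ in $E_j$ are close to the finitely many solutions of $F=w$ in $E$, with at most one close to each.

For an entire function $f$, we write
\[ K^\ell(f,B):=\{z: f^j(z)\in B\text{ for }0\le j\le\ell\},\qquad K(f,B):=\bigcap_\ell K^\ell(f,B). \]

\begin{defn}[Thin pairs]
Let $f$ be a nonconstant entire function. The pair $(f,B)$ is \emph{thin} if $f(\partial B)\cap B=\emptyset$ and $\Theta(f^k,K(f,B))<1$ for some $k\ge1$.

In this case every critical point in $B$ eventually leaves $B$. We let $Z(f,B)$ be the union of $f(\partial B)$ and the finitely many points at which these critical orbits first leave $B$. It is a compact set of zero area, disjoint from $B$.
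\end{defn}

For example, $z\mapsto4z$ and the closed unit disc form a thin pair.

\begin{lem}[Properties of thin pairs]\label{lem:thin}
Let $(f,B)$ be thin.
\begin{enumerate}
\item $\dim_H K(f,B)\le t$. In particular, almost every point of $B$ eventually leaves $B$.
\item There are $k,\ell\ge1$ and $\theta<1$ such that every entire function $\tilde f$ sufficiently close to $f$ on $B$ satisfies $\tilde f(\partial B)\cap B=\emptyset$ and $\Theta(\tilde f^k,K^\ell(\tilde f,B))\le\theta$. In particular, $(\tilde f,B)$ is thin.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K=K(f,B)$ and $F=f^k$, with $k$ as in the definition. Then $K\subset\inte B$ and $|F'|>1$ on $K$. Cover $K$ by finitely many small discs $D$ centred at points of $K$. Suppose that $z\in K$ and $F^n(z)\in D$. By expansion, the inverse branch taking $F^n(z)$ to $z$ extends univalently to the disc of twice the radius, and all intermediate images under $f$ stay in $B$. So this branch takes the centre of $D$ to a point of $K$. By Koebe's theorem and \eqref{eq:sub}, $K$ is covered by sets whose diameters have $t$-th powers adding up to $O(\Theta(F,K)^n)$. This proves (1).

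If $f_j\to f$ on $B$ and $\ell_j\to\infty$, then $K^{\ell_j}(f_j,B)$ is eventually contained in each neighbourhood of $K$. Hence (2) follows from \eqref{eq:usc}, for any $\theta\in(\Theta(F,K),1)$.
\end{proof}

\begin{lem}[Limits of thin pairs]\label{lem:limit}
Let $(f_n,B_n)$ be thin pairs with $2B_n\subset B_{n+1}$. Let $\mathcal N_n$ be the set of entire functions that are within $\eps_n$ of $f_n$ on $B_n$. Suppose that $(f,B_n)$ is thin for all $f\in\mathcal N_n$, that $|f_{n+1}-f_n|\le\eps_n/2$ on $B_n$, and that $\eps_{n+1}\le\eps_n/2$. Then $f_n$ converges locally uniformly to a function $f\in\bigcap\mathcal N_n$, and every compact forward invariant set of $f$ has dimension at most $t$.
\end{lem}

\begin{proof}
We have $\mathcal N_{n+1}\subset\mathcal N_n$ and $\eps_n\to0$, which gives the convergence. A compact forward invariant set is contained in some $K(f,B_n)$.
\end{proof}

\subsection*{Branches}
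Let $g$ be holomorphic near a compact set $U$, and let $A$ be a square. A \emph{branch of length $\tau$ over $A$} is a map $\varphi$, holomorphic near $A$, such that
\[ g^s(\varphi(A))\subset U\quad(0\le s<\tau)\qquad\text{and}\qquad g^\tau\circ\varphi=\id. \]
We write $[\varphi]:=\varphi_*\lambda_A$. If $U=B$ and the above sets lie in $\inte B$, we say that the branch is \emph{inside $B$}.

Branches persist under perturbation. Indeed, suppose that $g_j\to g$ uniformly near $U$. Since $g^\tau$ is univalent near $\varphi(A)$, the map $g_j^\tau$ has, for large $j$, an inverse $\varphi_j$ near $A$, and $\varphi_j\to\varphi$. The maps $g_j^s\circ\varphi_j$ are univalent and converge together with their derivatives, so
\begin{equation}\label{eq:tv}
\big\|[g_j^s\circ\varphi_j]-[g^s\circ\varphi]\big\|\to0\qquad(0\le s\le\tau).
\end{equation}
We call $\varphi_j$ the \emph{continuation} of $\varphi$. For a branch inside $B$, it is enough that $g_j\to g$ uniformly on $B$.

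\section{Approximation with small hyperbolic dimension}\label{sec:approx}

The next result says that dynamics can be prescribed freely on finitely many squares, provided that it creates no bounded orbits.

\begin{prop}[Thin approximation]\label{prop:approx}
Let $(f,B)$ be thin. Let $Q_1,\dots,Q_m$ be pairwise disjoint squares that do not meet $B\cup Z(f,B)$, and set $U:=B\cup Q_1\cup\dots\cup Q_m$. Let $g$ be holomorphic near $U$, with $g=f$ near $B$. Suppose that
\begin{itemize}
\item[(E)] for every $z\in\bigcup Q_j$ there is $\tau\ge1$ such that $g^i(z)\in\inte U$ for $0<i<\tau$, and $g^\tau(z)\notin U$.
\end{itemize}
Let $U\subset\inte B'$. Then $g$ is the uniform limit, on a neighbourhood of $U$, of polynomials $\tilde f$ for which $(\tilde f,B')$ is thin.
\end{prop}

\begin{proof}
\emph{Choice of a lemniscate.}
The property in (E) also holds on $\partial B$, with $\tau=1$. Enlarge $B$ and the squares slightly, to obtain a compact neighbourhood $\Omega\subset\inte B'$ of $U$ with connected complement, near which $g$ is holomorphic. By compactness, we can do this so that $\Omega\cap Z(f,B)=\emptyset$, and so that each $z\in\Omega\setminus\inte B$ has some $\tau\ge1$ with $g^i(z)\in\inte U$ for $0<i<\tau$ and $g^\tau(z)\notin\Omega$.

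By Hilbert's lemniscate theorem \cite[Theorem 5.5.8]{Ra}, there is a polynomial $P$ with
\[ U\subset\{|P|<1\}\qquad\text{and}\qquad\Lambda:=\{|P|\le1\}\subset\inte\Omega. \]
After multiplying $P$ by a constant close to $1$, we may assume that $P'\neq0$ wherever $|P|=1$.

Let $X$ be the union of $\Lambda\setminus\inte B$ and the critical points of $f$ in $B$. The $g$-orbit of each point of $g(X)$ stays in $\{|P|<1\}$ until it enters $\{|P|>1\}$, which it does after finitely many (possibly zero) steps. This is an open condition, so it holds on a compact neighbourhood $V$ of $g(X)$. Choose $\delta\in(0,1)$ such that $V$ contains the disc of radius $2\delta$ around $g(z)$ whenever $z\in\Lambda$ and $\dist(z,X)<\delta$. The compact set
\[ E:=\{z\in\Lambda:\dist(z,X)\ge\delta\} \]
lies in $\inte B$ and contains no critical point of $f$. Put $C:=\Theta(f,E)+1$, and let $k,\ell,\theta$ be as in Lemma \ref{lem:thin}.

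\emph{The approximating polynomials.}
Let $\eta\in(0,\delta)$. By Runge's theorem there is a polynomial $H$ with $|H-g|<\eta$ on $\Omega$. Define
\[ f_N:=H+P^N. \]
As $N\to\infty$, we have $f_N\to H$ locally uniformly where $|P|<1$, and $f_N\to\infty$ locally uniformly where $|P|>1$. Hence, if first $\eta$ is chosen small and then $N$ large, the following hold:
\begin{itemize}
\item $f_N$ is within $2\eta$ of $g$ on a fixed neighbourhood of $U$;
\item $f_N(\partial B')\cap B'=\emptyset$;
\item no point of $V$ belongs to $K_N:=K(f_N,B')$;
\item $\Theta(f_N,E)\le C$ and $\Theta(f_N^k,K^\ell(f_N,B))\le\theta$.
\end{itemize}
It remains to prove that $\Theta(f_N^p,K_N)<1$ for some $p$, once $N$ is large.

\emph{Location of the bounded orbits.}
Let $z\in K_N$. Since $z$ and $f_N(z)$ lie in $B'$, we have $|P(z)|^N\le R$, where $R$ is the radius of $B'$ plus $\max_{B'}|H|$. Suppose that $|P(z)|^N<\delta$. Then $z\in\Lambda$ and $|f_N(z)-g(z)|<2\delta$. Since $f_N(z)\notin V$, it follows that $z\in E$. Therefore
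\[ K_N\subset E\cup\Gamma_N,\qquad\text{where}\quad\Gamma_N:=\{z\in B':\delta\le|P(z)|^N\le R\}. \]
On $\Gamma_N$, the modulus $|P|$ tends to $1$ uniformly, so $|P'|$ is bounded below for large $N$. It follows that
\[ |f_N'|=|H'+NP^{N-1}P'|\ge cN\qquad\text{on }\Gamma_N, \]
with $c>0$ independent of $N$. As $f_N$ has degree $N\deg P$ for large $N$, we obtain
\begin{equation}\label{eq:ring}
\Theta(f_N,\Gamma_N)\le N\deg P\cdot(cN)^{-t}\longrightarrow0.
\end{equation}
This is where we use that $t>1$.

Choose $q$ with $\theta^qC^\ell<1/2$, and let $p:=qk+\ell$. Cover $K_N$ by $2^p$ compact sets, according to whether $f_N^j(z)$ lies in $E$ or in $\Gamma_N$, for each $0\le j<p$. If all these points lie in $E$, then $f_N^{ik}(z)\in K^\ell(f_N,B)$ for $0\le i<q$. So, by \eqref{eq:sub}, the corresponding set contributes at most $\theta^qC^\ell$ to $\Theta(f_N^p,K_N)$. By \eqref{eq:sub} and \eqref{eq:ring}, the contribution of each of the other sets tends to zero as $N\to\infty$.
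\end{proof}

\section{Hyperbolic dimension and invariant measures}\label{sec:proof}

\subsection*{An invariant measure equivalent to area}
A \emph{stage} consists of a thin pair $(f,B)$, a square $A$ disjoint from $B$, and a finite nonempty list of branches $\varphi_i$ of $f$ over $A$. These branches are inside $B$, and have lengths $\tau_i\ge1$ and positive rational \emph{weights} $w_i$. The \emph{measure} and the \emph{flux} of the stage are
\[ \nu:=\sum_iw_i\sum_{0\le s<\tau_i}[f^s\circ\varphi_i]\qquad\text{and}\qquad m:=\sum_iw_i. \]
Since $f_*\nu-\nu=m\lambda_A-\sum w_i[\varphi_i]$, we have
\begin{equation}\label{eq:flux}
\|f_*\nu-\nu\|\le2m.
\end{equation}

\begin{lem}[Cutting and stacking]\label{lem:step}
Suppose that we are given a stage, a number $\eta>0$, and finitely many discs $D\subset B$. Then there is another stage, whose data we mark by primes, such that:
\begin{enumerate}
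\item $2B\subset B'$, and $|f'-f|<\eta$ on $B$;
\item $m'\le3m/4$;
\item $\nu'=\nu+\beta+\rho$, where $\beta\ge0$, $\|\beta\|\le m+\eta$ and $\|\rho\|\le\eta$;
\item for each given disc $D$, the measure $\lambda_D$ is within $\eta$ of a convex combination of the measures $[\varphi_i']$.
\end{enumerate}
\end{lem}

(In this section a prime never denotes a derivative.)

\begin{proof}
By repeating branches in the list, we may assume that there are $p$ of them, all of the same weight $u$. Thus $m=pu$.

\emph{Exits.}
By Lemma \ref{lem:thin}, almost every point of $B$ leaves $B$, without first meeting $\partial B$ or a critical point. By Vitali's covering theorem, we can cover all but an arbitrarily small area of $B$ by finitely many disjoint closed discs $\Delta_j$ with the following properties. Each $\Delta_j$ is either contained in or disjoint from each given disc $D$. Moreover, there is $\sigma_j\ge1$ such that $f^{\sigma_j}$ is univalent near $\Delta_j$, the sets $f^s(\Delta_j)$ lie in $\inte B$ for $0\le s<\sigma_j$, and $O_j:=f^{\sigma_j}(\Delta_j)$ is disjoint from $B$. To obtain (4), it is enough to approximate each $\lambda_{\Delta_j}$.

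\emph{Cells.}
Take a fine square grid in which the left and right halves of $A$ are unions of grid squares. Keep those grid squares that lie in $A$ or meet some $O_j$, and that are disjoint from $B\cup Z(f,B)$. Shrink each of them by the same factor, close to $1$.

The resulting squares outside the right half of $A$ are the \emph{direct cells}. Let $Q_1,\dots,Q_M$ be those in the left half. Divide each of the squares in the right half into $(pM)^2$ equal squares, and again shrink these slightly. This gives the \emph{return cells} $R_1,\dots,R_L$. They have equal size, and $L$ is a multiple of $pM$. Choose labels
\[ b\longmapsto(i(b),a(b))\in\{1,\dots,p\}\times\{1,\dots,M\}\qquad(1\le b\le L) \]
so that every pair occurs equally often.

For a direct cell $C$, let $C^\circ\subset\inte C$ be obtained by shrinking $C$ by a further fixed factor close to $1$. For a return cell, let $C^\circ:=C$. Since $Z(f,B)$ is compact and has zero area, we can arrange that the sets $C^\circ$ have arbitrarily small diameters, and cover all but an arbitrarily small area of $A\cup\bigcup O_j$.

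\emph{The model map.}
Let $B'$ contain $2B$ and all the cells in its interior. Let $A'$ be a square far outside $B'$. For each cell $C$, let $\alpha_C$ be the affine map, with positive derivative, that takes $A'$ onto $C^\circ$. Define
\[ g:=\begin{cases} f&\text{near }B,\\ \alpha_C^{-1}&\text{near a direct cell }C,\\ \varphi_{i(b)}\circ\alpha_{Q_{a(b)}}\circ\alpha_{R_b}^{-1}&\text{near }R_b.\end{cases} \]
A direct cell leaves $B'$ in one step. The return cell $R_b$ is mapped into $\inte B$ and stays there for $\tau_{i(b)}$ steps. It then lands on $Q_{a(b)}^\circ$, and finally on $A'$. So condition (E) holds, and every $\alpha_C$ is a branch of $g$ over $A'$.

\emph{The main branches.}
These are the $pL$ branches $\varphi_i\circ\alpha_{R_b}$, each with weight $u/(2L)$. Their total weight is $m/2$. Let $\lambda^R$ be the average of the measures $\lambda_{R_b}$, and $\lambda^Q$ the average of the measures $\lambda_{Q_a^\circ}$. Write
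\[ \Phi(\kappa):=u\sum_i\sum_{0\le s<\tau_i}(f^s\circ\varphi_i)_*\kappa+m\kappa \]
for a measure $\kappa$ on $A$, so that $\Phi(\lambda_A)=\nu+m\lambda_A$.

The orbit of a main branch has two parts. The first runs along $\varphi_i$ and ends on $R_b$. Summed over $i$ and $b$, it contributes $\Phi(\lambda^R)/2$ to the new measure. The second runs along $\varphi_{i(b)}$ and ends on $Q^\circ_{a(b)}$. Each $b$ occurs for $p$ values of $i$, and each label for $L/(pM)$ values of $b$. So each label receives the total weight $u/(2M)$, and the second parts contribute $\Phi(\lambda^Q)/2$.

Now $(\lambda^R+\lambda^Q)/2$ is as close to $\lambda_A$ in norm as we wish, and $\Phi$ is a fixed bounded operator. Hence the measure defined by the main branches is within $\eta/2$ of $\nu+m\lambda_A$.

\emph{The auxiliary branches.}
These are the branches $(f^{\sigma_j}|_{\Delta_j})^{-1}\circ\alpha_C$, for all $j$ and all cells $C\subset O_j$. For fixed $j$, their images are disjoint and fill almost all of $\Delta_j$. Since the cells are small, each of the associated measures has almost constant density on its support. So a convex combination of these measures is as close to $\lambda_{\Delta_j}$ as we wish. We give the auxiliary branches rational weights so small that they add at most $m/4$ to the flux, and at most $\eta$ to the mass of the measure.

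Finally, let $f'$ be a sufficiently good approximation to $g$ from Proposition \ref{prop:approx}, and replace all branches by their continuations. These are inside $B'$, and by \eqref{eq:tv} all four assertions hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As the first stage, take $f_1(z)=4z$, the closed unit disc, the unit square centred at $2$, and the single branch $z\mapsto z/4$ with weight $1$. Enumerate the discs with rational centre and radius as $D_1,D_2,\dots$.

Suppose that stage $n$ has been constructed, with data $f_n,B_n,A_n,\nu_n,m_n$. Let $w^{(n)}$ be the smallest weight that has occurred so far. Choose $\eps_n$, with $\eps_n\le\eps_{n-1}/2$ if $n>1$, so small that the following holds for every $f\in\mathcal N_n$. The pair $(f,B_n)$ is thin, the branches of stage $n$ can be continued to $f$, and continuation changes $\nu_n$ and each $[\varphi_i]$ by at most $2^{-n}$. We write $\nu_n^f$ for the continued measure. To obtain stage $n+1$, apply Lemma \ref{lem:step} with
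\[ \eta_n:=\min\{\eps_n/2,\ 2^{-n}w^{(n)}\} \]
and with those of $D_1,\dots,D_n$ that lie in $B_n$. Let $f$ be the limit from Lemma \ref{lem:limit}.

\emph{Invariance.}
By (2) and (3), the measures $\nu_n$ converge in norm to a finite, absolutely continuous measure $\nu$. So do the measures $\nu_n^f$. By \eqref{eq:flux}, we have $\|f_*\nu_n^f-\nu_n^f\|\le2m_n\to0$. Hence $f_*\nu=\nu$.

\emph{Equivalence to area.}
Suppose that $\nu(X)=0$. By (3),
\[ \nu_n(X)\le\sum_{j\ge n}\eta_j\le2^{1-n}w^{(n)}. \]
So $[\varphi_i](X)\le2^{1-n}$ for every branch of stage $n$. By (4), for each $j$ and all large $n$ we have $\lambda_{D_j}(X)\le2^{1-n}+\eta_{n-1}$. Hence $X$ has zero area. In particular $\nu\ne0$, and we may normalise $\nu$.

\emph{Ergodicity.}
Let $X$ be a Borel set with $f^{-1}(X)=X$. If $\varphi$ is a branch of $f$ over $A_n$, then $[\varphi](X)=\lambda_{A_n}(X)$. By (4) and the choice of $\eps_n$, for each $j$ and all large $n$,
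\[ |\lambda_{D_j}(X)-\lambda_{A_n}(X)|\le\eta_{n-1}+2^{-n}. \]
So $\lambda_{D_j}(X)$ does not depend on $j$. By Lebesgue's density theorem, $X$ or its complement has zero area.

By Lemma \ref{lem:ac}, $f$ is transcendental and $J(f)=\C$. By Lemma \ref{lem:limit} and Theorem \ref{thm:rempe}, $\dim_H(J_r(f))=\dim_{\hyp}(f)\le t$.

A measure-preserving transformation of zero entropy is injective on a set of full measure \cite[Chapter 4]{Wa}. But $f$ maps two disjoint open sets conformally onto the same disc, and $\nu$ is equivalent to area. So $\nu$ has positive entropy, and $\dim_{\dyn}(f)=\dim(\nu)=2$.
\end{proof}

\subsection*{Realising a given transformation}
By the Jewett--Krieger theorem \cite[Section 4.4]{Pe}, we may assume in Theorem \ref{thm:real} that $T$ is a minimal homeomorphism of a Cantor set $X$, with a non-atomic ergodic measure $\mu$ of full support.

A \emph{castle} with \emph{roof} $Y\subset X$ consists of a finite partition of $Y$ into nonempty clopen sets $Y_v$, and of heights $h_v$, such that the \emph{floors}
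\[ (v,s):=T^{-s}(Y_v),\qquad0\le s<h_v, \]
partition $X$. By minimality, every nonempty clopen set is the roof of a castle whose floors refine any given clopen partition: divide $Y$ according to the backward itineraries up to the first return. We use only roofs with $Y\cap T(Y)=\emptyset$, so that $h_v\ge2$.

A \emph{model} of the castle consists of a thin pair $(f,B)$, pairwise disjoint squares $A_v$ outside $B$, and branches $\varphi_{v,s}$ over $A_v$, inside $B$ and of length $s$, for $0\le s<h_v$. We require that
\[ \varphi_{v,0}=\id\qquad\text{and}\qquad f\circ\varphi_{v,s}=\varphi_{v,s-1}\quad(s\ge1). \]
For $x\in(v,s)$, the \emph{piece} of $x$ is $W(x):=\varphi_{v,s}(A_v)$. Its points first leave $B$ at time $s$, and do so through $A_v$. Hence different floors have disjoint pieces. The \emph{measure} of the model is the probability measure
\[ \nu:=\sum_{v,s}\mu(Y_v)[\varphi_{v,s}]. \]

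\begin{lem}[Refining a model]\label{lem:refine}
Suppose that we are given a castle, a model of it, and $\eta\in(0,1)$. Then there are a finer castle and a model of it, marked by primes, such that:
\begin{enumerate}
\item $2B\subset B'$, and $|f'-f|<\eta$ on $B$;
\item $\mu(Y')\le\eta\mu(Y)$, and all new floors and pieces have diameter less than $\eta$;
\item $\|\nu'-\nu\|\le5\eta$;
\item for $x\notin Y'$, the piece $W'(x)$ lies in the interior of the continuation of $W(x)$ to $f'$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a nonempty clopen set $Y'\subset T(Y)$ with $\mu(Y')\le\eta\mu(Y)$. Take a castle with roof $Y'$ that refines the old one and has floors of very small diameter, and hence of very small measure.

For each new floor $e\subset Y_v$, choose a square $C_e\subset\inte A_v\setminus Z(f,B)$ with
\[ \area(C_e)=(1-\eta)\frac{\mu(e)}{\mu(Y_v)}\area(A_v), \]
in such a way that these squares are pairwise disjoint. This is possible when all $\mu(e)$ are small enough. Indeed, $\inte A_v\setminus Z(f,B)$ can be almost filled by finitely many disjoint squares, and any finite collection of squares of side at most $\delta$ and total area at most $(1-\delta)^2$ can be packed in the unit square \cite{MM}.

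Let $B'$ contain $2B$ and all $A_v$ in its interior. Choose small disjoint squares $A'_{v'}$ outside $B'$. If the floor $e=(v',r)$ lies in $Y$, let $\alpha_e$ be the affine map with positive derivative that takes $A'_{v'}$ onto $C_e$.

Consider a new floor $(v',r)$ with $r\ge1$, and let $(v,s)$ be the old floor containing it. Since $(v',1)\subset Y$, we have $s\le r-1$, and $e:=(v',r-s)$ is a new floor contained in $Y_v$. Define
\[ \psi_{v',r}:=\varphi_{v,s}\circ\alpha_e,\qquad\text{and also}\qquad\psi_{v',0}:=\id. \]

Fix a small $\gamma>0$. For each new floor $e=(v',r)\subset Y$, let $Q_e$ be the square $C_e$ dilated about its centre by the factor $1+\gamma/r$. (Note that $r\ge1$, because $Y'\cap Y=\emptyset$.) Set
\[ g:=f\ \text{ near }B,\qquad g:=\psi_{v',r-1}\circ\alpha_e^{-1}\ \text{ near }Q_e. \]
Then $g\circ\psi_{v',r}=\psi_{v',r-1}$ for all $r\ge1$. The orbit of $Q_e$ passes through $\inte B$ and through squares $Q_{\tilde e}$ with $\tilde e=(v',\tilde r)$ and $\tilde r<r$, until it leaves $B'$. It stays in the interiors of these squares, because their dilation factors are larger. So (E) holds.

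The measure defined by the branches $\psi_{v',r}$ is obtained from
\[ \sum_{v,s}\ \sum_{e\subset Y_v}\mu(e)\,(\varphi_{v,s})_*\lambda_{C_e} \]
by deleting terms of total mass $\mu(Y')$, and adding the terms with $r=0$, which have the same total mass. Moreover, $\sum_{e\subset Y_v}\mu(e)\lambda_{C_e}$ is $\mu(Y_v)$ times normalised area on a subset of $A_v$ of relative area $1-\eta$. So this measure is within $2\mu(Y')+2\eta\le4\eta$ of $\nu$.

For $r\ge1$, the set $\psi_{v',r}(A'_{v'})=\varphi_{v,s}(C_e)$ has small diameter and lies in the interior of $\varphi_{v,s}(A_v)$. Hence all assertions hold if $f'$ is a sufficiently good approximation to $g$ from Proposition \ref{prop:approx}, and $\varphi'_{v',r}$ is the continuation of $\psi_{v',r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Begin with any castle. It has a model with $f_1(z)=4z$, the closed unit disc, squares $A_v\subset\{2<|z|<3\}$, and $\varphi_{v,s}(z)=4^{-s}z$. Apply Lemma \ref{lem:refine} repeatedly, with $\eta_n\le\min\{4^{-n},\eps_n/2\}$. This gives castles with roofs $Y^n$, and models $(f_n,B_n)$ with measures $\nu_n$.

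Here $\eps_n$ is chosen once the $n$-th model is known, and so small that Lemma \ref{lem:limit} applies. We also require that, for each $f\in\mathcal N_n$, continuation to $f$ changes $\nu_n$ by at most $2^{-n}$, and preserves the bound on the diameters and the inclusions obtained in the previous step. These are finitely many open conditions.

Let $f$ be the limit. Denote by $W^n(x)$ and $\nu_n^f$ the pieces and the measure of the $n$-th model, continued to $f$. Since $\sum\mu(Y^n)<\infty$, almost every $x$ belongs to only finitely many roofs. For such $x$, the pieces $W^n(x)$ are eventually nested, and shrink to a point $\iota(x)$.

The map $\iota$ is Borel. It is injective, because distinct points eventually lie in distinct floors, whose pieces are disjoint. For $x\notin Y^n$ we have $f(W^n(x))=W^n(T(x))$. Hence $f\circ\iota=\iota\circ T$ almost everywhere, and $\iota$ is an isomorphism between $(T,\mu)$ and $(f,\nu)$, where $\nu:=\iota_*\mu$.

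The diameters of the pieces tend to zero uniformly, so $\nu_n^f\to\nu$ weakly. But the measures $\nu_n^f$ are absolutely continuous and converge in norm. Therefore $\nu$ is absolutely continuous.

Since $\mu(Y^{n+1})\le\mu(Y^n)/4$, a subset of $Y^n$ of positive measure meets no later roof. This subset is mapped by $\iota$ to points outside $B_n$. So $\nu$ has unbounded support. By Lemma \ref{lem:ac}, $f$ is transcendental and $\nu(J(f))=1$. Finally, $\dim_{\hyp}(f)\le t$ by Lemma \ref{lem:limit}.
\end{proof}

\appendix
\section*{Appendix: Functions with finitely many singular values}
\stepcounter{section}

In this appendix, distances and discs $D(a,r)$ are spherical. The proof of Theorem \ref{thm:rempe} in \cite{Re} approximates $\dim_{\hyp}(f)$ by the dimensions of limit sets of finite conformal iterated function systems of inverse branches. Such a limit set carries an ergodic Gibbs measure of full dimension and positive entropy. Spreading this measure over finitely many forward images, we see that $\dim_{\hyp}(f)\le\dim_{\dyn}(f)$ for every $f$.

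Theorem \ref{thm:finite} therefore follows from Theorem \ref{thm:rempe} and the next result. Its proof adapts the count of singular branches that was used for the measure of maximal entropy in \cite{FLM,Ly1}.

\begin{thm}[Typical points are radial]
Let $f$ be a transcendental meromorphic function whose set $S$ of singular values is finite. Let $\mu$ be an ergodic invariant probability measure on $J(f)$ with positive entropy and $\dim(\mu)>0$. Then $\mu(J_r(f))=1$.
\end{thm}

\begin{proof}
Since $\dim(\mu)>0$, the lower local dimension of $\mu$ is positive on a set of positive measure. So there are $s,C>0$ and a set $G$ with $\mu(G)>0$ such that $\mu(G\cap D(z,r))\le Cr^s$ for all $z$ and $r$.

Choose a finite partition $\mathcal P$ of the sphere, with $\mu(\partial\mathcal P)=0$, whose entropy $h:=h_\mu(f,\mathcal P)$ is positive. Choose $\beta>0$ so small that, for every $k$, at most $e^{hk/4}$ words of length $k$ in the alphabet $\mathcal P$ differ from a given word in at most $2\beta k$ places. Choose $\eps>0$ so that the $\eps$-neighbourhood $N$ of $\partial\mathcal P$ has $\mu(N)<\beta$.

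Let $\hat\mu$ be the natural extension of $\mu$ to the space of backward orbits $\hat x=(x_0,x_{-1},\dots)$. Apply the theorems of Shannon--McMillan--Breiman and Birkhoff to the inverse of the extension. We obtain $k_0$ and a set $\hat G$ of positive measure such that every $\hat x\in\hat G$ has $x_0\in G$ and satisfies the following for all $k\ge k_0$:
\begin{enumerate}
\item the set of points having the same $\mathcal P$-itinerary of length $k$ as $x_{-k}$ has measure at most $e^{-hk/2}$;
\item at most $2\beta k$ of the points $x_{-k},\dots,x_{-1}$ lie in $N$.
\end{enumerate}

Fix a periodic cycle $\Pi$ with at least three points. By Montel's theorem, there is $\kappa\in(0,1/2)$ such that any meromorphic function on a small disc $D(a,r)$ that omits $\Pi$ maps $D(a,\kappa r)$ to a set of diameter less than $\eps$.

Let $n\ge k_0$ be large, and let $S_n$ be the union of $\Pi$ and the sets $f^j(S)$ for $0\le j<n$, as far as these are defined. Then $S_n$ has $O(n)$ points. Put $r:=cn^{-1/s}$, with $c>0$ small and independent of $n$. Then the part of $G$ within distance $2r$ of $S_n$ has measure at most $\hat\mu(\hat G)/2$. The set of points at distance at least $2r$ from $S_n$ is covered by $O(r^{-2})$ discs of radius $\kappa r$ centred in that set. So there is a disc $D=D(a,r)$, disjoint from $S_n$, such that
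\[ \hat F:=\{\hat x\in\hat G:x_0\in D(a,\kappa r)\}\qquad\text{satisfies}\qquad\hat\mu(\hat F)\ge c_1n^{-2/s}, \]
where $c_1>0$ does not depend on $n$.

We now pull back $D$ along $\hat x\in\hat F$. This can be continued univalently until the pullback contains a singular value. As $D\cap S_n=\emptyset$, this can first happen only after $k\ge n$ steps. For a given $k$, the univalent pullbacks of order $k$ are pairwise disjoint. So at most $\#S$ of them contain a singular value.

Fix one of these. All the inverse branches leading to it omit $\Pi$. So any two elements of $\hat F$ that follow this pullback stay within $\eps$ of each other for $k$ steps. By (2), these elements have at most $e^{hk/4}$ different itineraries of length $k$. By (1), they have total measure at most $e^{-hk/4}$. Hence the elements of $\hat F$ for which the pullback ever contains a singular value have measure at most
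\[ \#S\cdot\sum_{k\ge n}e^{-hk/4}, \]
which is less than $c_1n^{-2/s}$ for large $n$.

Thus there is a set of backward orbits, of positive $\hat\mu$-measure, that start in $D(a,r/2)$ and along which $D$ pulls back univalently for all time. By ergodicity, almost every forward orbit of the natural extension enters this set infinitely often. So $\mu$-almost every point is radial.
\end{proof}

\end{document}
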